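\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\K}{\mathcal K}
\newcommand{\CT}{\mathcal C(T)}
\newcommand{\dist}{\operatorname{dist}}

\title{Exact multivariate piecing together\\ with an application to joint losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Univariate piecing together (PT) keeps the body of a distribution and attaches a generalized Pareto (GPD) tail chosen by the modeller. Its multivariate version by Aulbach, Bayer and Falk keeps the body of a copula, but distorts the attached tail. We give necessary and sufficient conditions for a copula to have a prescribed body and \emph{exactly} a prescribed GPD tail. They hold in every dimension and determine the optimal threshold.

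The smallest possible transition zone between body and tail is shown to have the same order as the error of the GPD approximation. A copula is therefore in a domain of attraction if and only if this zone is asymptotically negligible.

We also piece together copula processes with continuous paths and find the optimal threshold there. On a connected index space, the transition zone is negligible throughout a domain of attraction if and only if the generator is strictly positive with positive probability. Otherwise the domain contains a process that admits no exact PT at any high threshold.
\end{abstract}

\section{Introduction}

High values of a univariate distribution function $F$ are usually modelled by the peaks over threshold method. It rests on the theorem of Balkema and de Haan \cite{BH} and Pickands \cite{P} that generalized Pareto distributions (GPD) are the only continuous limits of normalized excess distributions. Piecing together (PT) turns this theorem into a construction. Given a threshold $x_0$ and a GPD $W$ with $W(x_0)=0$, one passes from $F$ to
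\[
F^*(x)=\begin{cases}F(x),&x<x_0,\\ F(x_0)+(1-F(x_0))W(x),&x\ge x_0.\end{cases}
\]
The body of $F$ is untouched, and the new tail is the one that was chosen.

Aulbach, Bayer and Falk \cite{ABF} carried these ideas over to an $m$-dimensional copula $C$. Their main theorem states that $C$ is in a domain of attraction if and only if
\begin{equation}\label{expansion}
C(1-p)=1-\norm p_D+o(\norm p),\qquad p\to0,
\end{equation}
where $\norm p_D=E\max_i|p_i|Z_i$ is a $D$-norm with generator $Z$. If $U$ follows $C$ and $P(U>u)>0$, they also construct a copula that equals $C$ on $[0,u]$ and has a GPD tail. This tail is in general not the chosen one. Aulbach, Falk and Hofmann \cite{AFH} showed that it has the thinned generator
\begin{equation}\label{thinned}
Z_i\,1_{(U_i>u_i)}/(1-u_i),\qquad i\le m,
\end{equation}
with $Z$ and $U$ independent. They also gave a version for processes. It has the same thinning, and it is continuous in probability but in general not pathwise.

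Several other constructions modify the tail of a copula. Patchworks \cite{DSS,DFS} replace it on a rectangle, which limits the attainable tail dependence; see Section \ref{application}. Hummel \cite{H} prescribes tail coefficients by nesting box copulas. The distorted mix method of Li, Yuen and Yang \cite{LYY} reaches any tail dependence function, but in general it only approximates the body. Bivariate copulas with given values in the corners of the square are studied in \cite{DFQU}. For statistical models of body and tail, see \cite{LG} and the references there.

In this paper we require the body and the tail to be exact. Section \ref{gpd} collects the tools, and Sections \ref{pt} and \ref{functional} contain the following results.
\begin{enumerate}
\item[(i)] We determine all copulas, $D$-norms and thresholds $u\le v$ for which $C$ below $u$ can be joined to $1-\norm{1-x}_D$ above $v$. Under the hypothesis of \cite{ABF}, \emph{every} $D$-norm can be attained. If only the values of $C$ on $[0,u]$ are to be kept, two inequalities decide the matter.
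\item[(ii)] For every copula and every $p=1-u$, the smallest possible width of $v-u$ is bounded above and below by multiples of the remainder in \eqref{expansion}, taken over all margins. The asymptotic expansion thus becomes a two-sided estimate at a fixed threshold.
\item[(iii)] We construct PT processes with continuous paths, a prescribed generator and the optimal threshold. We also characterize the generators for which the transition zone is negligible throughout the domain of attraction.
\end{enumerate}
The main tool is Strassen's theorem on ordered couplings \cite{S}, applied to the random sets on which the thresholds are exceeded. Section \ref{application} compares the result with \eqref{thinned} for joint losses.

Background on $D$-norms and GPD copulas can be found in Falk \cite{F} and in Falk, Padoan and Wisheckel \cite{FPW}.

\section{Multivariate GPD}\label{gpd}

To treat vectors and processes together, let $T$ be a compact metric space and $\CT$ the space of continuous real functions on $T$ with the sup-norm. The multivariate case is $T=\{1,\dots,m\}$. Operations and inequalities are meant pointwise. A \emph{copula process} is a random element $U$ of $\CT$ such that each $U_t$ is uniform on $(0,1)$. A \emph{generator} is a random element $Z\ge0$ of $\CT$ with $EZ_t=1$ for all $t$ and $E\max Z<\infty$. It defines the $D$-norm $\norm f_D=E\sup_t|f_t|Z_t$ of a bounded function $f$.

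The result to be sharpened reads as follows.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.2]{ABF}}]\label{abf}
An $m$-dimensional copula $C$ is in the domain of attraction of $G(x)=\exp(-\norm x_D)$, $x\le0$, if and only if \eqref{expansion} holds uniformly in $p\in[0,1]^m$.
\end{theorem}

Throughout, $\K$ denotes a nonempty family of nonempty compact subsets of $T$. For $f,s,p\in\CT$ with $s\ge0$ and $0<p<1$, put
\[
M_\K(f):=\sup_{K\in\K}\min_{t\in K}f_t,\qquad
D_\K(s):=E\,M_\K(sZ),\qquad
\pi_\K(p):=P\bigl(M_\K(U-1+p)\ge0\bigr).
\]
The functional $M_\K$ is monotone and $1$-Lipschitz, and it commutes with continuous nondecreasing transformations of the values of $f$. For finite $T$ it is the max-min function of reliability theory, and $\pi_\K(p)$ is the probability that $U$ exceeds $1-p$ on some member of $\K$. The family of all singletons gives $D_\K(s)=\norm s_D$. We also write
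\[
\lambda(K):=E\min_{t\in K}Z_t
\]
for the tail dependence coefficient of the set $K$.

The next lemma is a censored form of the representation of a GPD in \cite{BHZ} and \cite[Proposition 2.4]{ABF}. The normalization in its proof is standard; see \cite{F}.

\begin{lemma}\label{model}
Let $s\in\CT$ satisfy $s\ge0$ and $\norm s_D\le1$, and put $v=1-s$. There is a random element $S$ of $\CT$ with $0\le S\le1$, vanishing wherever $s$ does, such that
\begin{equation}\label{homog}
E\varphi(S)=E\varphi(sZ)
\end{equation}
for all measurable $\varphi\ge0$ that are positively homogeneous of order one. Take any such $S$ and an independent $R$, uniform on $(0,1)$. Then
\[
V:=1-\frac{sR}{\max(R,S)}
\]
satisfies $V\ge v$ and $\{t:V_t>v_t\}=\{t:S_t>R\}$. Moreover,
\[
P(V\le x)=1-\norm{1-x}_D\quad(v\le x\le1),\qquad P\bigl(M_\K(V-v)>0\bigr)=D_\K(s).
\]
\end{lemma}

\begin{proof}
If $s\equiv0$, take $S=0$. Otherwise put $S=\norm s_D\,sZ/\max(sZ)$ under the probability measure with density $\max(sZ)/\norm s_D$. This gives \eqref{homog}.

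For $v\le x\le1$, the event $V\le x$ says that $R\ge\sup_t(1-x_t)S_t/s_t$, where $0/0=0$. This supremum is at most one and has expectation $\norm{1-x}_D$ by \eqref{homog}. Similarly, $M_\K(V-v)>0$ says that $M_\K(S)>R$, which has probability $EM_\K(S)=D_\K(s)$.
\end{proof}

Now fix a copula process $U$, a generator $Z$, and continuous thresholds
\[
u=1-p,\qquad v=1-s,\qquad 0<p<1,\quad 0\le s\le p.
\]
We call a copula process $Q$ an \emph{exact PT process}, or an \emph{exact PT vector} if $T$ is finite, when
\begin{align}
&\min(Q,u)\text{ has the same distribution as }\min(U,u),\label{body}\\
&P(Q\le x)=1-\norm{1-x}_D\quad\text{for all functions $x$ with }v\le x\le1.\label{tail}
\end{align}
If such a $Q$ exists, $s$ is called \emph{admissible}. Every smaller $s$ is then admissible as well.

For finite $T$, condition \eqref{body} says that the copula of $U$ \emph{and all its lower-dimensional margins} are kept below $u$. The construction in \cite{ABF} has this property. By comparison of finite-dimensional distribution functions, \eqref{tail} holds if and only if $\norm s_D\le1$ and $\max(Q,v)$ is distributed as $V$.

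Our criterion will be
\begin{equation}\label{criterion}
D_\K(s)\le\pi_\K(p)\qquad\text{for every }\K.
\end{equation}
We use the following form of Strassen's theorem (\cite[Theorem 11]{S}, \cite[Theorem 1]{KKO}). Let $P_1,P_2$ be probability measures on a Polish space with a closed partial order. If $P_1(\mathcal G)\le P_2(\mathcal G)$ for all closed increasing sets $\mathcal G$, then there are random elements $X_1\le X_2$ with distributions $P_1$ and $P_2$.

\begin{lemma}\label{coupling}
{\rm(i)} If $s$ is admissible, then \eqref{criterion} holds.

{\rm(ii)} If a continuous $s\ge0$ satisfies \eqref{criterion}, then $s\le p$ and $\norm s_D\le1$. Moreover, $U$ and the pair $(R,S)$ of Lemma \ref{model} can be coupled so that
\begin{equation}\label{inclusion}
\{t:S_t\ge R\}\subset\{t:U_t\ge u_t\}\qquad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
(i) The event $M_\K(Q-v)>0$ depends only on $\max(Q,v)$, so it has probability $D_\K(s)$. It implies $M_\K(Q-u)\ge0$. The latter event depends only on $\min(Q,u)$, so it has probability $\pi_\K(p)$.

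(ii) The family $\{\{t\}\}$ gives $s_t\le p_t$, and the family of all singletons gives $\norm s_D\le1$. The compact subsets of $T$ form a compact metric space under the Hausdorff distance, with $\emptyset$ as an isolated point. Inclusion is a closed order on this space. The map $f\mapsto\{f\ge0\}$ is upper semicontinuous and hence measurable.

Let $\K$ be closed and increasing, and neither empty nor the whole space. Then $\emptyset\notin\K$, and the supremum defining $M_\K$ is attained. Hence $\{f\ge0\}\in\K$ if and only if $M_\K(f)\ge0$. The two random sets in \eqref{inclusion} therefore belong to $\K$ with probabilities $D_\K(s)$ and $\pi_\K(p)$, respectively. Strassen's theorem couples the two sets. Finally, draw $(R,S)$ and $U$ from their conditional distributions given these sets.
\end{proof}

\section{Multivariate piecing together}\label{pt}

In this section $T=\{1,\dots,m\}$, and $U$ follows an arbitrary copula $C$. Only the copula step needs attention, since arbitrary margins can afterwards be imposed by quantile transformations, as in \cite{ABF}. We call a $D$-norm \emph{attainable} if some $s>0$ is admissible.

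\subsection{The exact criterion}

\begin{theorem}\label{main}
Let $p\in(0,1)^m$ and $0\le s\le p$. An exact PT vector exists if and only if
\[
E\Bigl(\max_{K\in\K}\min_{i\in K}s_iZ_i\Bigr)\le
P\Bigl(\bigcup_{K\in\K}\{U_i>u_i,\ i\in K\}\Bigr)\qquad\text{for every }\K.
\]
\end{theorem}

\begin{cor}\label{attain}
{\rm(i)} The largest $\rho$ for which $s=\rho p$ is admissible is
\begin{equation}\label{rho}
\rho(p):=\inf\{\pi_\K(p)/D_\K(p):\ D_\K(p)>0\}.
\end{equation}

{\rm(ii)} A $D$-norm is attainable if and only if $P(U_i>u_i,\ i\in K)>0$ for each $K$ with $\lambda(K)>0$.

{\rm(iii)} All $D$-norms are attainable if and only if $P(U>u)>0$. In this case every $s$ with $\norm s_D\le P(U>u)$ is admissible.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
The stated condition is \eqref{criterion}, so it is necessary. Conversely, take the coupling of Lemma \ref{coupling}. Almost surely, $V_i>v_i$ implies $U_i>u_i$. With an independent $\xi$, uniform on $(0,1)$, put
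\begin{equation}\label{construction}
Q_i:=\begin{cases}
U_i,&U_i\le u_i,\\
u_i+(v_i-u_i)\xi,&U_i>u_i\text{ and }V_i=v_i,\\
V_i,&V_i>v_i.
\end{cases}
\end{equation}
Then $\min(Q,u)=\min(U,u)$ and $\max(Q,v)=V$. Hence \eqref{body} and \eqref{tail} hold, and $Q_i$ has density one on $(0,u_i)$ and on $(v_i,1)$. The middle case has probability $p_i-s_i=v_i-u_i$, so the density is one on $(u_i,v_i)$ too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{attain}]
Part (i) follows from $D_\K(\rho p)=\rho D_\K(p)$. There are finitely many families, and $D_\K(p)>0$ if and only if $\lambda(K)>0$ for some $K\in\K$. This gives (ii). For (iii), note that $D_\K(s)\le\norm s_D$ and $\pi_\K(p)\ge P(U>u)$. The condition is necessary by (ii) with $Z\equiv1$.
\end{proof}

In case (iii) the coupling is explicit. Draw $U$ first. If $U>u$, then with probability $\norm s_D/P(U>u)$ draw $V$ conditionally on $V\ne v$. In all other cases put $V=v$. Then apply \eqref{construction}.

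\begin{exam}
It is not enough to test maxima and minima over subsets. Let $m=3$, let $Z$ be a random permutation of $(3/2,3/2,0)$, and put $s_i=\sigma\le1/4$ and $p_i=2\sigma$. Suppose that the set $\{i:U_i>u_i\}$ equals each of $\{1\},\{2\},\{3\},T$ with probability $\sigma$, and is empty otherwise.

Consider subsets of size $1,2,3$. For maxima, the two sides of \eqref{criterion} are $\sigma,\frac32\sigma,\frac32\sigma$ and $2\sigma,3\sigma,4\sigma$. For minima they are $\sigma,\frac12\sigma,0$ and $2\sigma,\sigma,\sigma$. All these inequalities hold. But the family of all pairs has $D_\K(s)=\frac32\sigma>\sigma=\pi_\K(p)$.
\end{exam}

\subsection{Keeping the lower box only}

The statement of \cite[Proposition 3.1]{ABF} asks only for agreement with $C$ on $[0,u]$. For this weaker requirement, two inequalities suffice. In view of \cite{DFQU}, we claim no novelty for the bivariate case of the next result.

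\begin{theorem}\label{weak}
Let $p\in(0,1)^m$ and $0\le s\le p$. There is a copula that equals $C$ on $[0,u]$ and $1-\norm{1-x}_D$ on $[v,1]$ if and only if
\begin{equation}\label{two}
\norm s_D\le1-C(u)\le\norm s_D+\norm{p-s}_1 .
\end{equation}
Suppose that, with positive probability, at least two components of $U$ exceed their thresholds. Then every $D$-norm satisfies \eqref{two} for some $s>0$. Otherwise only $\norm\cdot_1$ does.
\end{theorem}

\begin{proof}
Any copula $C^*$ satisfies $0\le C^*(v)-C^*(u)\le\norm{v-u}_1$, so \eqref{two} is necessary.

Conversely, put $q=1-C(u)$ and $w=q-\norm s_D$. Define $V$ on an atomless probability space. The event $\Omega_1=\{V\ne v\}$ has probability $\norm s_D$. Choose an event $\Omega_2$ of probability $w$, disjoint from $\Omega_1$.

The numbers $a_i=\min(w,p_i-s_i)$ add up to at least $w$, by \eqref{two}. We can therefore cover $\Omega_2$ by $m$ subevents with probabilities $a_1,\dots,a_m$, in the manner of consecutive arcs on a circle. Since $p_i\le q$ and $s_i\le\norm s_D$, we have
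\[
p_i-s_i-a_i=(p_i-s_i-w)_+\le\norm s_D-s_i=P(\Omega_1\cap\{V_i=v_i\}).
\]
So we can enlarge the $i$th subevent, by a part of $\Omega_1\cap\{V_i=v_i\}$, to an event $E_i$ of probability $p_i-s_i$.

Outside $\Omega_1\cup\Omega_2$, draw $Q$ from the distribution of $U$ given $U\le u$. On $\Omega_1\cup\Omega_2$, put $Q_i=V_i$ if $V_i>v_i$, and draw $Q_i$ uniformly from $(u_i,v_i)$ on $E_i$. The rest of $\Omega_1\cup\Omega_2$ has probability $q-p_i$. There, draw $Q_i$ from the distribution of $U_i$ given $\{U_i\le u_i,\ U\not\le u\}$, an event that also has probability $q-p_i$.

Each $Q_i$ is then uniform on $(0,1)$, and $\max(Q,v)=V$. On $\Omega_1\cup\Omega_2$ we have $Q\not\le u$ a.s. Hence $P(Q\le x)=C(x)$ for $x\le u$.

Finally, two simultaneous exceedances have positive probability if and only if $q<\norm p_1$. In that case \eqref{two} holds for all small $s$. If $q=\norm p_1$, then \eqref{two} forces $\norm s_D=\norm s_1$. For $s>0$ this means that a.s.\ at most one $Z_i$ is positive, that is, $\norm\cdot_D=\norm\cdot_1$. This norm satisfies \eqref{two} with $s=p$.
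\end{proof}

\subsection{Domains of attraction}

We return to exact PT vectors. Let $\Delta(p)$ be the smallest $\delta\ge0$ for which $s=(p-\delta)_+$ is admissible. It exists by Theorem \ref{main}, and it is the optimal width of the transition zone. Write $p_K$ for the vector $p$ with its components outside $K$ set to zero, and put
\[
e(p):=\max_{K\subset T}\bigl|1-C(1-p_K)-\norm{p_K}_D\bigr|.
\]
With $J=\{i:Z_i>0\}$, define
\[
\kappa:=\min\Bigl\{E\Bigl(1_{(J=K)}\min_{i\in K}Z_i\Bigr):\ K\ne\emptyset,\ P(J=K)>0\Bigr\}>0 .
\]

\begin{theorem}\label{twosided}
For every copula, every $D$-norm and every $p\in(0,1)^m$,
\[
\frac1m\,e(p)\le\Delta(p)\le\frac{3^m}{\kappa}\,e(p).
\]
\end{theorem}

\begin{cor}\label{domain}
The following statements are equivalent, where $p\to0$ in $(0,1)^m$.
\begin{enumerate}
\item[(i)] $C$ is in the domain of attraction of $G(x)=\exp(-\norm x_D)$.
\item[(ii)] $\Delta(p)=o(\norm p)$.
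\item[(iii)] There are exact PT vectors with $\norm{v-u}=o(\norm p)$ whose copulas $C_p$ satisfy
\[
\sup_{x\in[0,1]^m}|C_p(x)-C(x)|=o(\norm p).
\]
\end{enumerate}
\end{cor}

Thus the error term in Theorem \ref{abf} can be removed by a modification that is itself negligible and leaves the body unchanged. Theorem \ref{twosided} also transfers rates: the remainder in \eqref{expansion} is $O(\norm p^{1+\beta})$ if and only if $\Delta(p)$ is. Furthermore, $v=u$ is possible if and only if $C(x)=1-\norm{1-x}_D$ at the $2^m$ vertices of $[u,1]$.

\begin{proof}[Proof of Theorem \ref{twosided}]
Let $\delta=\Delta(p)$ and $s=(p-\delta)_+$, and let $C^*$ be the copula of an exact PT vector. By \eqref{body} and \eqref{tail},
\[
1-C(1-p_K)-\norm{p_K}_D=\bigl(C^*(1-s_K)-C^*(1-p_K)\bigr)-\bigl(\norm{p_K}_D-\norm{s_K}_D\bigr).
\]
Both brackets lie in $[0,m\delta]$. This proves the lower bound.

For the upper bound we first show that
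\begin{equation}\label{ie}
|\pi_\K(p)-D_\K(p)|\le3^me(p).
\end{equation}
For $A,B\subset T$ with $B\ne\emptyset$, M\"obius inversion gives
\[
1_{(A=B)}=-\sum_{L\subset B}(-1)^{|B\setminus L|}\,1_{(A\not\subset L)}.
\]
Sum this identity over all $B$ that contain a member of $\K$. The right side then has at most $3^m$ terms. Integrate it once for $A=\{i:U_i>u_i\}$ with respect to $P$, and once for $A=\{i:p_iZ_i>r\}$ with respect to $dr\,dP$, $r>0$. The left side yields $\pi_\K(p)$ and $D_\K(p)$, respectively. With $K=T\setminus L$, the indicator $1_{(A\not\subset L)}$ yields $1-C(1-p_K)$ and $\norm{p_K}_D$. This proves \eqref{ie}.

Now let $\delta=3^me(p)/\kappa$ and $s=(p-\delta)_+$. We check \eqref{criterion}, for which we may assume $D_\K(s)>0$. Whether $M_\K(sZ)$ is positive depends only on $J$. Hence there is a set $B\ne\emptyset$ with $P(J=B)>0$ such that $M_\K(sZ)>0$ on the whole event $\{J=B\}$.

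On this event, any $K\in\K$ attaining $M_\K(sZ)$ is contained in $B$ and has $p_i=s_i+\delta$ for all $i\in K$. Therefore
\[
M_\K(pZ)\ge M_\K(sZ)+\delta\,1_{(J=B)}\min_{i\in B}Z_i .
\]
Off the event, this inequality holds by monotonicity. Taking expectations and using \eqref{ie}, we obtain $D_\K(s)\le D_\K(p)-\kappa\delta\le\pi_\K(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{domain}]
Theorems \ref{abf} and \ref{twosided} give the equivalence of (i) and (ii), and (iii) clearly implies (ii).

Assume (i) and (ii). Let $Q$ be an exact PT vector for $s=(p-\Delta(p))_+$, with copula $C^*$. For $x\in[u,1]$, comparison with the point $\max(x,v)$ shows that $C^*(x)$ is within $m\Delta(p)$ of $1-\norm{1-x}_D$. Hence
\[
\varepsilon:=\sup_{x\in[u,1]}|C^*(x)-C(x)|=o(\norm p).
\]
Divide the $i$th axis into $[0,u_i]$ and $n$ equal subintervals of $(u_i,1]$. Each of the resulting $(n+1)^m$ cells has probabilities under $C$ and $C^*$ that differ by at most $2^m\varepsilon$. By \eqref{body}, the sets $\{i:U_i>u_i\}$ and $\{i:Q_i>u_i\}$ have the same distribution. Couple $U$ and $Q$ so that these sets coincide and, given the common set, the two cells are maximally coupled. The cells then differ with probability at most $2^m(n+1)^m\varepsilon$.

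Put $Q_i'=U_i$ if $U_i\le u_i$, and $Q'_i=Q_i$ otherwise. Then $\min(Q',u)=\min(U,u)$ and $\max(Q',u)=\max(Q,u)$, so $Q'$ is again an exact PT vector. Let $C_p$ be its copula.

Suppose that the cells agree and exactly one of $U\le x$ and $Q'\le x$ holds. Then some $U_i$ lies in the subinterval of $(u_i,1]$ that contains $x_i$. Consequently,
\[
|C_p(x)-C(x)|\le2^m(n+1)^m\varepsilon+\norm p_1/n .
\]
Letting $n$ tend to infinity sufficiently slowly proves (iii).
\end{proof}

\begin{exam}
The factor $1/\kappa$ cannot be omitted. Let $m=2$, let $C$ be the independence copula, and take $\norm\cdot_D=(1-\eta)\norm\cdot_1+\eta\norm\cdot_\infty$ with $0<\eta\le1/2$. Then $\kappa=\eta$. For $p=(\tau,\tau)$ with $\tau<\eta$ we have $e(p)=\eta\tau-\tau^2$. The binding condition for $s=(\sigma,\sigma)$ is $\eta\sigma\le\tau^2$. Hence $\Delta(p)=e(p)/\kappa$.
\end{exam}

\section{Functional piecing together}\label{functional}

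Now let $T$ be any compact metric space. The vector construction \eqref{construction} would produce jumps, but the criterion remains valid up to an arbitrarily small change of the upper threshold.

\begin{theorem}\label{process}
Let $p,s\in\CT$ satisfy $0<p<1$ and $0<s\le p$. If an exact PT process exists, then \eqref{criterion} holds. Conversely, \eqref{criterion} implies that an exact PT process with continuous paths exists for every $s'\in\CT$ with $0<s'<s$.
\end{theorem}

In particular, $\rho p$ is admissible for $0<\rho<\rho(p)$ and is not admissible for $\rho>\rho(p)$, with $\rho(p)$ as in \eqref{rho}. As before, all generators are attainable if and only if $P(U\ge u)>0$. In that case every $s>0$ with $\norm s_D<P(U\ge u)$ is admissible.

\begin{proof}
Necessity is Lemma \ref{coupling}(i). For the converse, take the coupling \eqref{inclusion}. The process $S'=(s'/s)S$ satisfies \eqref{homog} for $s'$. Put $v'=1-s'>u$, and define $V'$ from $(R,S')$ and $s'$ as in Lemma \ref{model}. Consider the compact sets
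\[
B:=\{t:S'_t\ge R\},\qquad L:=\overline{\{t:U_t<u_t\}}.
\]
They are disjoint, because $B$ lies in the open set $\{S>R\}$, on which $U\ge u$. Let $\xi$ be an independent uniform variable on $(0,1)$. With the convention $\dist(t,\emptyset)=1$, put
\[
h_t:=\frac{\dist(t,L)}{\dist(t,L)+\dist(t,B)},\qquad
Y:=\min(U,u)+(v'-u)h^\xi+(V'-v').
\]
The process $Y$ is continuous. It equals $\min(U,u)$ on $L$, equals $V'$ on $B$, and lies strictly between $u$ and $v'$ elsewhere. Therefore
\begin{equation}\label{paths}
\min(Y,u)=\min(U,u),\qquad\max(Y,v')=V'.
\end{equation}

It remains to correct the margins. Let $H_t$ be the distribution function of $Y_t$. By \eqref{paths}, $H_t(x)=x$ on $[0,u_t)$ and on $[v'_t,1]$. There is no atom at $u_t$, since $Y_t=u_t$ implies $U_t=u_t$. There is none at $v'_t$, since $Y_t=v'_t$ implies $S'_t=R$. There is none in between, since $h_t^\xi$ is conditionally atomless given $h_t\in(0,1)$.

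So $H_t$ is continuous and maps $[u_t,v'_t]$ into itself. If $t_n\to t$, then $Y_{t_n}\to Y_t$, and P\'olya's theorem shows that $H_{t_n}\to H_t$ uniformly. Hence $Q_t:=H_t(Y_t)$ has continuous paths and uniform margins. It also satisfies \eqref{paths} in place of $Y$, which gives \eqref{body} and \eqref{tail}.
\end{proof}

It is natural to expect the transition zone to be negligible for every process in the domain of attraction, as in Corollary \ref{domain}. This is false in general, and we can say exactly when it is true.

We say that a copula process $U<1$ is in the \emph{domain of attraction} of $Z$ if
\begin{equation}\label{da}
\frac1\tau E\varphi\Bigl(\frac\tau{1-U}\Bigr)\to\int_0^\infty E\varphi\Bigl(\frac Zr\Bigr)\,dr,\qquad\tau\downarrow0,
\end{equation}
for every bounded continuous $\varphi$ on $\CT$ that vanishes near $0$. This is the usual condition for weak convergence of normalized maxima; see de Haan and Lin \cite{HL}. Put
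\[
\gamma:=\inf\{\lambda(K):\ K\subset T\text{ nonempty and compact},\ \lambda(K)>0\}.
\]

\begin{theorem}\label{dichotomy}
{\rm(i)} If $\gamma>0$, then every $U$ in the domain of attraction of $Z$ satisfies $\rho(\tau p)\to1$ as $\tau\downarrow0$, for each continuous $p>0$.

{\rm(ii)} If $\gamma=0$, then there are $U$ in the domain of attraction of $Z$ and $p_0>0$ such that no continuous $s>0$ is admissible for any $p<p_0$.

{\rm(iii)} If $T$ is finite, then $\gamma>0$. If $T$ is connected, then $\gamma>0$ if and only if $P(\min Z>0)>0$.
\end{theorem}

For example, the log-Gaussian generators of Brown--Resnick processes fall under (i). A generator on $[0,1]$ whose paths always have a zero falls under (ii).

\begin{proof}
(i) Suppose that $D_\K(p)>0$. Then $M_\K(z)>0$ for some $z$ in the support of the distribution of $Z$. So $\min_Kz>0$ for some $K\in\K$, and hence $\lambda(K)>0$. It follows that
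\begin{equation}\label{gap}
D_\K(p)\ge\gamma\min p .
\end{equation}
Fix $\varepsilon>0$ and put $\varphi_\K(f)=\min\{1,(M_\K(pf)-1)_+/\varepsilon\}$. These functions are bounded by one, have a common Lipschitz constant, and vanish for $\norm f_\infty\le1/\max p$.

Multiply the measures in \eqref{da} by a continuous cutoff that vanishes near $0$ and equals one for $\norm f_\infty\ge1/\max p$. This gives finite measures that converge weakly. On a separable metric space, weak convergence is uniform over bounded classes of functions with a common Lipschitz constant \cite[Theorem 11.3.3]{D}. Therefore, uniformly in $\K$,
\[
\frac{\pi_\K(\tau p)}\tau\ge\frac1\tau E\varphi_\K\Bigl(\frac\tau{1-U}\Bigr)
=\int_0^\infty E\varphi_\K\Bigl(\frac Zr\Bigr)dr+o(1)\ge\frac{D_\K(p)}{1+\varepsilon}+o(1).
\]
By \eqref{gap}, $\liminf\rho(\tau p)\ge1/(1+\varepsilon)$. Since $\rho(\tau p)\le1$, this proves (i).

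(ii) The quantities $\lambda(K)$, $D_\K(s)$ and the right side of \eqref{da} are expectations of homogeneous functionals of $Z$. By \eqref{homog} with constant $s$, we may therefore assume that $Z\le c$ for a constant $c$.

Choose compact sets $K_k$ with $0<\lambda(K_k)\le2^{-k}$, $k\ge1$, and put
\[
\varepsilon_n:=\sum_{k>n}\min_{K_k}Z,\qquad n\ge0.
\]
Then $E\varepsilon_n\le2^{-n}$ and $\varepsilon_n\downarrow0$ a.s. Choose $1=r_0>r_1>\cdots>0$ with $r_k\le\lambda(K_k)/k$ for $k\ge1$, and put $N(r)=n$ for $r_{n+1}<r\le r_n$. Let $R$ and $\xi$ be uniform on $(0,1)$, with $R,\xi,Z$ independent. Define
\[
X^{(r)}:=\frac{(Z-\varepsilon_{N(r)})_+}{r}+\xi,\qquad X:=X^{(R)}.
\]
The distribution function $H_t$ of $X_t$ is continuous. As in the preceding proof, $U_t:=H_t(X_t)$ is a copula process.

We first verify \eqref{da}. For $x>\max(1,c/r_n)$,
\[
\frac{1-2^{-n}}x\le1-H_t(x)\le\frac1{x-1}.
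\]
The upper bound follows from $X_t\le Z_t/R+1$. For the lower bound, note that $R<(Z_t-\varepsilon_n)_+/x$ implies $N(R)\ge n$ and hence $X_t>x$.

Thus $\psi_t(x):=1/(1-H_t(x))$ satisfies $\psi_t(x)/x\to1$ as $x\to\infty$, uniformly in $t$. Since $\psi_t$ is monotone, we obtain $\psi_t(x)\le2x+b$ for $x\ge0$, with a constant $b$, and
\[
\sup_t\sup_{0\le x\le y}|\psi_t(x)-x|=o(y),\qquad y\to\infty.
\]
Substituting $R=\tau r$, the left side of \eqref{da} becomes
\[
\int_0^{1/\tau}E\varphi\bigl(\tau\psi(X^{(\tau r)})\bigr)\,dr .
\]
For fixed $r$, almost surely $\tau X^{(\tau r)}\to Z/r$ in $\CT$. Hence $\tau\psi(X^{(\tau r)})\to Z/r$ as well. This argument of $\varphi$ has norm at most $2c/r+\tau(2+b)$. For small $\tau$ the integrand therefore vanishes outside a fixed bounded interval, and dominated convergence gives \eqref{da}.

Now put $p_0=1/(2+b)$, so that $1-H_t(1)\ge p_0$ for all $t$. If $p<p_0$, then $U_t\ge1-p_t$ implies $X_t>1$. On the other hand, $R>r_k$ implies $N(R)<k$ and hence $\min_{K_k}X=\xi<1$. Consequently,
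\[
\pi_{\{K_k\}}(p)\le r_k\le\lambda(K_k)/k,\qquad\text{whereas}\qquad D_{\{K_k\}}(s)\ge\lambda(K_k)\min s .
\]
So \eqref{criterion} fails for large $k$, whatever continuous $s>0$ is chosen.

(iii) The finite case is obvious. If $\lambda(T)>0$, then $\gamma=\lambda(T)$. Suppose that $T$ is connected and $\lambda(T)=0$. The function $(t_1,\dots,t_n)\mapsto E\min_jZ_{t_j}$ is continuous on the connected space $T^n$ and equals one on the diagonal. Evaluating it along a dense sequence shows that its minimum tends to $\lambda(T)=0$ as $n\to\infty$. Hence $\lambda$ takes every value in $(0,1]$, and $\gamma=0$.
\end{proof}

\section{An application to joint losses}\label{application}

Consider two business lines, as in the operational risk study of \cite{ABF}. Put $j=P(U>u)$, and suppose that a stress scenario prescribes a $D$-norm with tail dependence coefficient $\chi=E\min(Z_1,Z_2)$.

By \eqref{thinned}, the construction of \cite{ABF} delivers the coefficient
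\[
j\,E\min(Z_1/p_1,Z_2/p_2)\le j/\max(p_1,p_2)
\]
instead. No choice of $Z$ exceeds this bound. Theorem \ref{main} delivers $\chi$ itself. The full GPD formula \eqref{tail} can be imposed above the level $1-\sigma$ in both lines if and only if
\[
\sigma\le\min\Bigl\{p_1,\ p_2,\ \frac j\chi,\ \frac{p_1+p_2-j}{2-\chi}\Bigr\},
\]
where the third term is omitted for $\chi=0$.

For illustration, let $p_1=p_2=0.05$ and $j=0.02$. The thinned construction cannot produce a coefficient above $0.4$. Exact PT keeps the same body below the $95\%$ level. It realizes $\chi=0.8$ from the $97.5\%$ level on, and complete dependence from the $98\%$ level on. Neither level can be lowered.

One cannot in general keep $C$ on the entire complement of the corner $(u,1]$, as a patchwork does. For the bivariate independence copula, this would force $P(Q_1>x,\ Q_2\le u_2)=u_2(1-x)$ for $x\ge u_1$. The tail dependence coefficient would then be at most $p_2$.

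In higher dimensions, keeping the lower-dimensional margins has a price. Take $m$ independent lines with $p_i=\tau$, and prescribe complete dependence, $Z\equiv1$, above the level $1-\sigma$. Theorem \ref{main} allows precisely $\sigma\le\tau^m$. If only the box $[0,u]$ has to be kept, Theorem \ref{weak} allows precisely
\[
\sigma\le\frac{m\tau-1+(1-\tau)^m}{m-1}\sim\frac{m\tau^2}2,\qquad\tau\downarrow0.
\]

\section{Conclusions}

Whether a given body and a given GPD tail fit together is decided by the stochastic order of their exceedance sets. In finite dimensions this determines all attainable tails and all admissible thresholds. It also shows that the remainder in the GPD approximation of \cite{ABF} measures the optimal transition zone, up to constants.

For continuous processes the same criterion gives the supremum $\rho(p)$ of the admissible ratios. We have not determined when this supremum is attained. The transition zone is negligible throughout a domain of attraction exactly when the positive tail dependence coefficients are bounded away from zero. Estimating the probabilities $\pi_\K(p)$, and with them the optimal threshold, from data is a separate problem that is not treated here.

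\end{document}
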